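# A Short Proof of Soundness and Completeness for Proof Synthesis in the Cube

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a new proof that Dowek's proof synthesis method is sound and complete for the eight systems of Barendregt's cube with $\eta$-conversion. The method is unchanged, and completeness holds for every strategy of variable selection. The proof uses no typing modulo constraints, no conservativity argument and no well-foundedness theorem for the relation "subterm or type of". Its termination measure is the size of the largest $\beta$-reduct of an ordinary term of the Calculus of Constructions.

## Introduction

Dowek's method [3] builds an inhabitant of a type one head symbol at a time, and records as equations the typing conditions that it cannot yet check. His main theorem says that every successful search yields a proof and that every proof is found, up to conversion.

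The original argument has two heavy components. For soundness, it develops a type system whose conversion rule may use the pending equations. It shows that the search preserves typing in an auxiliary system $Meta$, and then brings the result back to the cube. For completeness, it uses the well-foundedness of the relation that leads from a normal term to its subterms and to its type. This is the subject of a separate paper by Dowek, Huet and Werner [4]. They introduce a calculus of marked terms and prove subject reduction, strengthening, normalization and confluence for it.

Later work treats other procedures, based on explicit substitutions [10], on a sequent calculus with variables for lists of arguments [8], or on a syntax with fixed arities [11]. In this paper we keep Dowek's procedure and dispense with both components. We rely only on the basic metatheory that [3] also starts from, including its standing hypothesis that $Meta$ is normalizing (section 2.2).

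## 1 Outline of the Proof

### 1.1 Splitting

As in Huet's proof for higher order unification [7], completeness is obtained by letting a known solution direct the search. Something must decrease at each step, and the size of the solution does not. In the context

$$[A:Prop;\ a:A;\ f:A\to A;\ c:(F:Prop\to Prop)(F\ (F\ A))]$$

the term $(c\ ([X:Prop](X\to X))\ f\ a)$ has type $A$. Its head has three arguments, although the type of $c$ displays one product. For each extra argument the method must synthesize the domain and the codomain of the function being applied. This is called *splitting*. Here it must synthesize $A\to A$, which is not a subterm of the solution. With dependent types, such types may contain proofs that need splitting again.

### 1.2 Marks

The remedy is to write these types into the solution beforehand. This idea is de Vrijer's [12] and is the basis of [4], where marks are also simulated by redexes. Applications labeled with a product type appear, for instance, in [9].

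We use the familiar encoding of a type annotation by an identity function, and write $(([g:C]g)\ f\ a)$ for $(f\ a)$. The ordinary typing rules force $C$ to be the type of $f$, so no new calculus is needed. We also never normalize or $\eta$-reduce a marked term, since the search only needs a solution up to conversion. Head reduction is enough, and it exposes the splitting types as proper subterms.

### 1.3 Constraints

We never reason modulo unsolved constraints. We first apply a substitution that solves them: the final one for soundness, the directing one for completeness. The constraints then become ordinary conversions.

## 2 Type Systems

### 2.1 Definition

**Definition 1** (Terms)

Terms are sorts $s$, variables $x$, applications $(f\ a)$, abstractions $[x:A]u$ and products $(x:A)B$. Bound variables are renamed as needed. We write $\equiv$ for $\beta\eta$-conversion. A term $(w\ c_1 \ldots c_p)$ is *atomic* if its *head* $w$ is a variable or a sort. If $\Delta=[x_1:A_1;\ldots;x_n:A_n]$, we write $[\Delta]u$ for $[x_1:A_1]\ldots[x_n:A_n]u$ and $(\Delta)B$ for $(x_1:A_1)\ldots(x_n:A_n)B$.

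**Definition 2** (Typing)

A system is given by axioms $s:s'$ and by pairs of sorts called *rules*. The empty context is well-formed, and so is $\Delta[x:A]$ when $\Delta\vdash A:s$. In a well-formed context the axioms hold and the variables have their declared types. Moreover:

- if $\Delta\vdash A:s$, $\Delta[x:A]\vdash B:s'$ and $(s,s')$ is a rule, then $\Delta\vdash (x:A)B:s'$;
- if $\Delta\vdash (x:A)B:s$ and $\Delta[x:A]\vdash u:B$, then $\Delta\vdash [x:A]u:(x:A)B$;
- if $\Delta\vdash f:(x:A)B$ and $\Delta\vdash a:A$, then $\Delta\vdash (f\ a):B[x\leftarrow a]$;
- if $\Delta\vdash u:A$, $\Delta\vdash B:s$ and $A\equiv B$, then $\Delta\vdash u:B$.

We say that $A$ *has sort* $s$ if $\Delta\vdash A:s$. A *type* in a well-formed context is a sort or a term that has a sort.

The systems of the cube [1] have the axiom $Prop:Type$ and a set of rules $R\subseteq\{Prop,Type\}^2$ containing $(Prop,Prop)$. We fix one of them, $\mathcal T$, with rules $R$. The Calculus of Constructions $CC$ has all four rules. The system $Meta$ adds to $CC$ the axiom $Type:Extern$ and the rules $(Prop,Extern)$ and $(Type,Extern)$. Thus $\mathcal T\subseteq CC\subseteq Meta$.

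### 2.2 Basic Properties

We use the following facts [5, 6].

**(F1)** Suppose two convertible terms, typed or not, are each a product or atomic. Then either both are products, with convertible domains and codomains, or both are atomic, with the same head and pairwise convertible arguments. (This is the Church–Rosser theorem for terms whose abstractions are stripped of their types.)

**(F2)** Weakening, substitution, inversion of the typing rules and subject reduction hold. If $\Delta\vdash u:A$, then $A$ is a type, unique up to $\equiv$. A $\beta$-normal type has the form $(\Delta')C$ with $C$ atomic.

**(F3)** Well-typed terms are strongly normalizing. Each has a *normal form*, which is $\beta$-normal, convertible to it and of the same type. Convertible terms of the same type have the same normal form.

Comparing $\beta$-normal forms by (F1) shows that convertible types have the same sort, and that the top sort is convertible to no other type. So a type can always be exchanged for a convertible type, on the right of a judgement or in its context. We do this without comment.

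In [3], normal forms are $\eta$-long. We use nothing about them beyond (F3), so "normal" may be read throughout as "normal $\eta$-long" or as "$\beta\eta$-normal".

For the cube these facts are theorems. For $Meta$ they follow from $\beta\eta$-normalization, which Dowek assumes [3, section 2.2]; his method computes normal forms in $Meta$ and needs them to be defined. We make the same assumption and no other. Our termination measure uses normalization only in $CC$.

**Proposition 1** *Let $\Gamma\vdash a:A$, $\Gamma\vdash b:A$ and $a\equiv b$. If $\Gamma\Delta\vdash c:C$ and $c'$ is obtained from $c$ by replacing some occurrences of $a$ by $b$, then $\Gamma\Delta\vdash c':C$.*

**Proof** By induction on $c$. If $c$ itself is replaced, then $C\equiv A$ by uniqueness of types. Otherwise invert the typing of $c$, apply the induction hypothesis to its immediate subterms and apply the same rule again. The type of the bound variable, if there is one, and the resulting type change only up to conversion. ∎

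## 3 The Method

We fix a context $\Gamma$ well-formed in $\mathcal T$ and a goal $G$ that has a sort in $\Gamma$ in $\mathcal T$. We may take both to be normal.

**Definition 3** (State)

A *state* $\Xi$ is a list of declarations $\exists x:T$ of *existential variables* and of *constraints* $a=b$. The *terms of* $\Xi$ are the declared types and the sides of the constraints. Their free variables must be declared in $\Gamma$ or earlier in $\Xi$. A term is *ground* if it contains no existential variable.

A *base* for a term of $\Xi$ is a sublist $\Theta$ of the declarations to its left such that the term is well-typed in $\Gamma\Theta$ in $Meta$. To *normalize* $\Xi$ is to replace each of its terms that has a base by its normal form.

A normalized state is a *success* if it declares no variable and each constraint has identical sides. It is a *failure* if the sides of some constraint are ground, normal and distinct.

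**Definition 4** (Elementary Substitutions)

An existential variable $x:T$ is *eligible* if $T$ has a sort in $\Gamma\Theta$ for some base $\Theta$, and

$$T=(x_1:P_1)\ldots(x_n:P_n)P$$

where $P$ is atomic and its head is not existential. Put $\Pi=[x_1:P_1;\ldots;x_n:P_n]$ and write $\hat h$ for $(h\ x_1\ldots x_n)$. An *elementary substitution* for $x$ consists of a term $t$ and a list $\gamma$ of fresh declarations and constraints. There are three kinds.

- *Sort.* If $P=Type$, take $t=[\Pi]Prop$ and $\gamma$ empty.

- *Product.* If $P$ is a sort and $(s,P)\in R$, take
$$t=[\Pi](y:\hat h)(\hat k\ y),\qquad \gamma=[\exists h:(\Pi)s;\ \exists k:(\Pi)(y:\hat h)P].$$

- *Head.* Let $w:W$ be declared in $\Gamma$ or in $\Pi$, where $W$ and $P$ have the same sort $s$ in $\Gamma\Theta\Pi$. Let $q$ be the number of leading products of $W$. Choose $p\ge q$ and, for $q<i\le p$, sorts $s_i$ with $(s_i,s)\in R$. Take
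$$t=[\Pi](w\ \hat h_1\ldots\hat h_p).$$
To build $\gamma$, put $W_0=W$ and do the following for $i=1,\ldots,p$.
  - If $i\le q$, then $W_{i-1}$ is a product; call it $(z:D_i)E_i$.
  - If $i>q$, put $D_i=\hat H_i$ and $E_i=(\hat K_i\ z)$, and append
  $$\exists H_i:(\Pi)s_i;\quad \exists K_i:(\Pi)(z:D_i)s;\quad (\Pi)W_{i-1}=(\Pi)(z:D_i)E_i.$$
  - In both cases, append $\exists h_i:(\Pi)D_i$ and put $W_i=E_i[z\leftarrow\hat h_i]$.

  Finally append the constraint $(\Pi)W_p=(\Pi)P$.

Such a substitution $\sigma$ acts on terms by replacing $x$ by $t$. The state $\sigma\Xi$ is obtained by replacing the declaration of $x$ by $\gamma$ and applying $\sigma$ to the later items.

Let $\theta$ map the existential variables to terms whose free variables are in $\Gamma$. It *satisfies* the constraint $a=b$ if $\theta a\equiv\theta b$. By (F1), it satisfies the constraints of a head substitution exactly when

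$$\theta W_{i-1}\equiv\theta((z:D_i)E_i)\quad(1\le i\le p)\qquad\text{and}\qquad\theta W_p\equiv\theta P.\tag{1}$$

**Definition 5** (Derivation)

The search starts from $\Xi_0=[\exists x_0:G]$. In a state $\Xi_{j-1}$ that is neither a success nor a failure, an arbitrary *strategy* selects an eligible variable. The search branches over the elementary substitutions $\sigma_j$ for this variable, and $\Xi_j$ is obtained by normalizing $\sigma_j\Xi_{j-1}$.

A *derivation* is a sequence $\sigma_1,\ldots,\sigma_m$ that leads to a success. Its *value* is $\sigma_m\ldots\sigma_1x_0$. It *denotes* the normal proof of $G$ in $\mathcal T$ that is convertible to its value. By (F3) there is at most one.

This is the method of [3, section 4], where our state is written $\Gamma\Xi$ and $p-q$ is the degree of splitting. There, $D_1,\ldots,D_q$ and $W_q$ are written with redexes that normalization removes, and the codomains are given sorts $s'_i$ that in the cube all equal $s$. Well-formedness modulo constraints is an invariant of the proof in [3]. The search never tests it, and we shall not need it.

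## 4 Soundness

All typing in this section is in $\mathcal T$. Fix a derivation and let $\theta=\sigma_m\circ\cdots\circ\sigma_1$.

New variables are fresh, so $\theta\sigma_jc=\theta c$ whenever the free variables of $c$ are declared in $\Gamma\Xi_{j-1}$. Hence $\theta x=\theta t$ if some step replaces $x$ by $t$, and the image under $\theta$ of a term of a state is the same, up to conversion, at all later steps. Every constraint ends with identical sides, so $\theta$ satisfies all the constraints of the derivation.

**Lemma 1** *Let $\exists x:T$ occur in the derivation. If $C$ is a type in $\Gamma\Delta$ and $\theta T\equiv(\Delta)C$, then there is a term $u$ with $\Gamma\Delta\vdash u:C$ and $\theta x\equiv[\Delta]u$.*

**Proof** By downward induction on the step at which $x$ is selected. We may suppose that $T=(\Pi)P$ is the type of $x$ at that step. The lemma holds for the variables of $\gamma$, which are selected later.

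We may also suppose that $C$ is atomic. Indeed, if its $\beta$-normal form is $(\Delta')C'$ with $C'$ atomic, and $u'$ works for $\Delta\Delta'$ and $C'$, then $[\Delta']u'$ works for $\Delta$ and $C$. Now $\theta P$ is atomic too. By (F1), after renaming, $\Delta$ declares $x_1,\ldots,x_n$ with types convertible to $\theta P_1,\ldots,\theta P_n$, and $C\equiv\theta P$.

- *Sort.* Here $C=Type$. Take $u=Prop$.

- *Product.* Here $C=P$. The lemma for $h$ gives $\Gamma\Delta\vdash U:s$ with $U\equiv\theta\hat h$. The lemma for $k$ then gives $\Gamma\Delta[y:U]\vdash V:P$ with $V\equiv\theta(\hat k\ y)$. Since $(s,P)\in R$, we can take $u=(y:U)V$.

- *Head.* We construct terms $e_i\equiv\theta(w\ \hat h_1\ldots\hat h_i)$, each having in $\Gamma\Delta$ a type convertible to $\theta W_i$. Let $e_0=w$. By (1) and (F1), the $\beta$-normal form of the type of $e_{i-1}$ is a product $(z:U)V$ with $U\equiv\theta D_i$ and $V\equiv\theta E_i$. The lemma for $h_i$ gives $\Gamma\Delta\vdash u_i:U$ with $u_i\equiv\theta\hat h_i$. Then $e_i=(e_{i-1}\ u_i)$ has type $V[z\leftarrow u_i]\equiv\theta W_i$. Since $\theta W_p\equiv\theta P\equiv C$, we can take $u=e_p$. ∎

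**Theorem 1** (Soundness) *The value of every derivation is convertible to a term $u$ such that $\Gamma\vdash u:G$ in $\mathcal T$. So every derivation denotes a proof of $G$.*

**Proof** Apply Lemma 1 to $x_0$, with $\Delta$ empty and $C=G$. ∎

## 5 Marked Terms

Typing in this section is in $CC$ unless we say otherwise.

**Definition 6** (Marked Term)

Write $f\cdot_Ca$ for the term $(([g:C]g)\ f\ a)$, which reduces to $(f\ a)$. A term well-typed in a given context is *marked* if it is generated by the grammar

$$M::=Prop\mid x\mid[x:M]M\mid(x:M)M\mid M\cdot_{(x:M)M}M$$

and every product occurring in it is formed by a rule of $R$. The sort $Type$ also counts as marked.

A well-typed substitution of a marked term in a marked term gives a marked term, because the grammar is closed under substitution and substitution preserves sorts.

**Definition 7** (Spine, Parts)

A *spine* is a marked term $e_p$ ($p\ge0$), where $e_0$ is a variable $w$ and $e_i=e_{i-1}\cdot_{(z:U_i)V_i}u_i$. Its *parts* are the terms $u_i$, $U_i$ and $V_i$. The parts of a product are its domain and codomain. A sort has no parts.

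This spine is convertible to $(w\ u_1\ldots u_p)$. If $A_i$ is a type of $e_i$, inversion gives

$$A_{i-1}\equiv(z:U_i)V_i,\qquad u_i:U_i,\qquad A_i\equiv V_i[z\leftarrow u_i]\qquad(1\le i\le p).\tag{2}$$

**Proposition 2** *Every marked term $\beta$-reduces to a marked term that is a sort, a product, an abstraction or a spine. A marked type convertible to a product $\beta$-reduces to a marked product.*

**Proof** Sorts and products cannot be applied. So a marked term of none of the four forms consists of some $([y:A]b)\cdot_Ca$ followed by zero or more marked applications. Two $\beta$-steps replace this subterm by $b[y\leftarrow a]$ and leave a marked term. By strong normalization this can be repeated only finitely often.

For the second claim, an abstraction is not a type, and (F1) excludes sorts and spines. ∎

**Proposition 3** *If $\Delta\vdash u:A$ in $\mathcal T$, there are marked terms $u'\equiv u$ and $A'\equiv A$ with $\Delta\vdash u':A'$ in $CC$.*

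**Proof** By induction on the typing derivation. The axiom and the conversion rule are immediate.

- *Variable $y:A$.* The derivation contains a smaller one that gives $A$ a sort in a prefix of $\Delta$. This yields a marked type $A'\equiv A$, and $y:A'$.
- *Product.* Take the product of the two marked terms given by the premises. It is formed by the same rule of $R$.
- *Abstraction $[y:A]b:(y:A)B$.* The first premise and Proposition 2 give a marked product $(y:U)V\equiv(y:A)B$. The second gives a marked $b'\equiv b$. Take $[y:U]b':(y:U)V$.
- *Application $(f\ a)$.* The premises and Proposition 2 give marked terms $f'\equiv f$ and $a'\equiv a$ and a marked product $(y:U)V$, with $f':(y:U)V$ and $a':U$. Take $f'\cdot_{(y:U)V}a':V[y\leftarrow a']$. ∎

**Definition 8** (Witness, Weight)

For a marked term $a$, let $\|a\|$ be the largest number of nodes of a $\beta$-reduct of $a$, including $a$ itself. A *witness* is a judgement $\Gamma\Delta\vdash u:B$ of $CC$ in which $u$ and $B$ are marked. Its *weight* is $\max(\|u\|,\|B\|)$.

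The number $\|a\|$ is finite by strong normalization and König's lemma. It is $1$ for sorts and variables, and reduction does not increase it. If $b$ is a proper subterm of $a$, then $\|b\|<\|a\|$, because $b$ can be reduced in place inside $a$.

**Proposition 4** *For every witness $\Gamma\Delta\vdash u:B$ of weight $N$ there is a witness $\Gamma\Delta'\vdash u':B'$ such that*

- *$[\Delta']u'\equiv[\Delta]u$ and $(\Delta')B'\equiv(\Delta)B$,*
- *$B'$ is not convertible to a product,*
- *$u'$ is $Prop$, a product or a spine, and $\|c\|<N$ for each of its parts $c$.*

**Proof** Reduce $u$ by Proposition 2. If the result is an abstraction $[y:A]b$, reduce $B$ to a marked product $(y:U)V$ and start again from $\Gamma\Delta[y:U]\vdash b:V$, which has smaller weight. We arrive at a witness, still written $\Gamma\Delta\vdash u:B$, that has weight at most $N$ and meets the first and third conditions.

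If $B$ is convertible to a product, then $u$ is a spine, since the types of $Prop$ and of products are sorts. Reduce $B$ to a marked product $(y:U)V$ and pass to

$$\Gamma\Delta[y:U]\vdash u\cdot_{(y:U)V}y:V.$$

The first condition is preserved, by $\eta$-conversion. So is the third, since each of the new parts $y$, $U$ and $V$ has measure less than $\|B\|\le N$. As $\|V\|<\|B\|$, the second condition holds after finitely many such steps. ∎

## 6 Completeness

### 6.1 Guides

**Definition 9** (Guide)

A *guide* for a state $\Xi$ assigns a witness $\Gamma\Delta_x\vdash u_x:B_x$ to each existential variable $x$, in such a way that the substitution $\theta x=[\Delta_x]u_x$

- satisfies the constraints of $\Xi$, and
- gives $\theta T\equiv(\Delta_x)B_x$ for each declaration $\exists x:T$ of $\Xi$.

We denote the guide by $\theta$ as well. It is *typed* if, for every term $C$ of $\Xi$, the term $\theta C$ has a sort in $\Gamma$ in $Meta$.

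**Proposition 5** *Let $\theta$ be a guide for $\Xi$ and $\Theta$ a sublist of the declarations of $\Xi$. If $\Gamma\Theta\Delta\vdash c:C$ in $Meta$, then $\Gamma(\theta\Delta)\vdash\theta c:\theta C$ in $Meta$.*

**Proof** Substitute the variables of $\Theta$ from left to right. When we reach $x:T$, its declared type has become $\theta T$, which therefore has a sort in $\Gamma$. The rules of $Meta$ give $\Gamma\vdash[\Delta_x]u_x:(\Delta_x)B_x$. By conversion $\Gamma\vdash\theta x:\theta T$, so the substitution lemma applies. ∎

**Lemma 2** *Let $\theta$ be a guide for $\Xi$ and $x$ any eligible variable. There are an elementary substitution $\sigma$ for $x$ and a guide $\theta'$ for $\sigma\Xi$ such that $\theta'\sigma x\equiv\theta x$, the other variables of $\Xi$ keep their witnesses, and the new variables have witnesses of smaller weight than that of $x$.*

**Proof** It suffices to choose $t$, $\gamma$ and witnesses for the new variables so that $\theta't\equiv\theta x$ and the two conditions of Definition 9 hold on $\gamma$. Then $\theta'\sigma C\equiv\theta C$ for every term $C$ of $\Xi$, so they hold on the rest of $\sigma\Xi$.

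Apply Proposition 4 to the witness of $x$ and call the result $\Gamma\Delta\vdash u:B$. We have $(\Delta)B\equiv(\theta\Pi)\theta P$, and neither $B$ nor $\theta P$ is convertible to a product. By (F1), after renaming, $\Delta$ declares $x_1,\ldots,x_n$ with types convertible to $\theta P_1,\ldots,\theta P_n$, and $B\equiv\theta P$. In each new witness below, the term is a part of $u$ and the type is a part of $u$ or a sort. This gives the claim about weights.

- If $u=Prop$, then $P=Type$ by (F1). Take the sort substitution.

- If $u=(y:U)V$, formed by the rule $(s,s')\in R$, then $P=s'$ by (F1). Take the product substitution for this rule. Give $h$ the witness $\Gamma\Delta\vdash U:s$ and $k$ the witness $\Gamma\Delta[y:U]\vdash V:s'$. Then $\theta'\hat h\equiv U$ and $\theta'(\hat k\ y)\equiv V$, which gives all the conditions.

- Let $u$ be a spine with head $w:W$, in the notation of Definition 7. Then $A_0\equiv\theta W$ and $A_p\equiv B\equiv\theta P$. A product has the sort of its codomain, so by (2) all the $A_i$ and $V_i$ have one sort $s$. By Proposition 5, $s$ is also the sort of $W$ and of $P$. Let $s_i$ be the sort of $U_i$. Since $u$ is marked, $(s_i,s)\in R$.

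  Carry out the construction of the head substitution with $w$, $p$ and these sorts. Give $h_i$ the witness $\Gamma\Delta\vdash u_i:U_i$. For $i>q$, give $H_i$ the witness $\Gamma\Delta\vdash U_i:s_i$ and $K_i$ the witness $\Gamma\Delta[z:U_i]\vdash V_i:s$. Starting from $\theta'W_0\equiv A_0$, we obtain by induction on $i$
  $$\theta'D_i\equiv U_i,\qquad\theta'E_i\equiv V_i,\qquad\theta'W_i\equiv A_i.$$
  For $i\le q$, the first two follow by (F1) from $\theta'W_{i-1}\equiv A_{i-1}\equiv(z:U_i)V_i$. For $i>q$, they hold by the choice of the witnesses. The third follows from the second, from $\theta'\hat h_i\equiv u_i$ and from (2).

  If $p<q$, then $W_p$ would be a product, contradicting $\theta'W_p\equiv B$. So $p\ge q$ and the substitution is elementary. The displayed conversions give the condition on the new declarations and, with (2), the equations (1). Finally $\theta't\equiv[\Delta](w\ u_1\ldots u_p)\equiv\theta x$. ∎

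### 6.2 Progress

It remains to check that the search does not stop too early on the branch chosen by Lemma 2. Typing in this subsection is in $Meta$.

**Lemma 3** *In Lemma 2, if $\Gamma\vdash\theta c:A$, then $\Gamma\vdash\theta'\sigma c:A$. If $\theta$ is typed, then $\theta'$ is a typed guide for the state obtained by normalizing $\sigma\Xi$.*

**Proof** Let $\Theta'$ be the base $\Theta$ of Definition 4 followed by the declarations of $\gamma$. Reading that definition in order shows that $\Gamma\Theta'$ is well-formed and that every term of $\gamma$ has a sort in it. Indeed, $Meta$ allows a product over $\Pi$ with a codomain of any sort. In the head case, in $\Gamma\Theta'\Pi$, the product $(z:D_i)E_i$ has sort $s$ and $\hat h_i:D_i$, so $W_i$ has sort $s$. By Proposition 5 all these judgements remain true after applying $\theta'$.

We claim that $\Gamma\vdash\theta't:\theta T$. In the sort and product cases, $t:T$ already holds in $\Gamma\Theta'$. In the head case, the judgements above and (1) give $\theta'(w\ \hat h_1\ldots\hat h_i):\theta'W_i$ in $\Gamma(\theta\Pi)$, by induction on $i$. We conclude with $\theta'W_p\equiv\theta P$.

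So $\theta x$ and $\theta't$ are convertible terms of type $\theta T$. The term $\theta'\sigma c$ is obtained from $\theta c$ by replacing occurrences of the former by the latter, and Proposition 1 gives the first assertion.

If $\theta$ is typed, it follows that $\theta'$ is a typed guide for $\sigma\Xi$. Normalization replaces a term $C$ by a convertible term $C'$ that has the same type in some base. By Proposition 5, $\theta'C$ and $\theta'C'$ have a common type. Hence $\theta'$ is still a typed guide. ∎

**Lemma 4** *A normalized state with a typed guide is not a failure. It is a success or it has an eligible variable.*

**Proof** A ground term $C$ of the state equals $\theta C$. So it has a sort in $\Gamma$, has the empty base, and is normal. The two sides of a ground constraint are thus convertible normal types, and they are identical by (F3). Hence the state is not a failure, and it is a success if it declares no variable. Otherwise the type of its leftmost variable is ground. This type is normal and has a sort in $\Gamma$, so the variable is eligible. ∎

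**Theorem 2** (Completeness) *Let $\Gamma\vdash u:G$ in $\mathcal T$. For every strategy there is a derivation that denotes the normal form of $u$. Moreover, its value has type $G$ in $Meta$ and has the same normal form as $u$.*

**Proof** Proposition 3 gives a witness $\Gamma\vdash u':G'$ with $u'\equiv u$ and $G'\equiv G$. This is a typed guide $\theta_0$ for $\Xi_0$.

Suppose that $\Xi_j$ has a typed guide $\theta_j$ and is not a success. By Lemma 4 the strategy selects a variable. Lemmas 2 and 3 then give $\sigma_{j+1}$ and a typed guide $\theta_{j+1}$ for $\Xi_{j+1}$. In the multiset of the weights of the witnesses, one natural number is replaced by finitely many smaller ones. This cannot go on forever [2], so some $\Xi_m$ is a success.

By Lemmas 2 and 3, each term $\theta_j\sigma_j\ldots\sigma_1x_0$ is convertible to $u$ and has type $G$ in $Meta$. For $j=m$ no existential variable remains, so this term is the value of the derivation. By (F3) it has the same normal form as $u$. ∎

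## Conclusion

Soundness is one induction along a successful branch, carried out in $\mathcal T$ itself. The well-foundedness theorem of [4], with the marked calculus behind it, is replaced by Propositions 2 to 4, which concern ordinary terms of $CC$. The system $Meta$ enters only because the tests of the method are stated in it.
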